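# Cascading exclusion with sharp constants and at all thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Diaconis and Holmes bound the mean squared error of the leave-one-out estimate of the measure of a random set in terms of two stability parameters. We remove one of these parameters and determine the worst-case error asymptotically: it is $2\delta'+1/(4n)$, where $\delta'$ measures the effect of deleting one observation. We then prove a bound of the same order for the supremum of the error over a nested family of random sets. This settles a conjecture of Aldous on nearest-neighbor distances in metric spaces. Under a weaker stability assumption the uniform bound holds up to logarithms, and an example shows that a logarithmic loss can occur. For nearest-neighbor procedures we obtain dimension-free Gaussian tails, answering a question of Maurer.

## 1. Introduction

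### 1.1. Background

Draw $n$ independent points from an unknown distribution on a metric space. What is the chance that the next point falls within distance $r$ of the sample? A natural estimate is the fraction of sample points that lie within distance $r$ of another sample point. For fixed $r$, its mean squared error is $O(1/n)$ in every space [6, 14]. In a test for coincidences, however, $r$ is read off from the data, so one needs accuracy for all $r$ at once. Aldous conjectured that this costs only a constant factor [6, Section 2.5].

The result for fixed $r$ is an instance of the main theorem of Chatterjee, Diaconis and Holmes [6]. We strengthen that theorem in its full generality, first by finding the right constants and then by making it uniform in $r$.

### 1.2. An abstract setting

Let $X=(X_1,\dots,X_n)$, $n\ge3$, be i.i.d. with law $\mu$ on a measurable space $S$. Write $X^{(i)}$ for the sample with $X_i$ deleted. Let $A$ and $A'$ assign subsets of $S$ to samples of sizes $n$ and $n-1$. All such maps are assumed symmetric in the sample, with jointly measurable indicators. Put
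$$
\hat p=\frac1n\sum_{i=1}^n1_{\{X_i\in A'(X^{(i)})\}},\qquad
\theta=\mathbb E\big[\mu(A'(X^{(n)}))\big(1-\mu(A'(X^{(n)}))\big)\big],
$$
$$
\delta'=\mathbb E\,\mu\big(A(X)\,\Delta\,A'(X^{(n)})\big),\qquad
\rho=\mathbb E\,\mu\big(A'(X^{(1)})\,\Delta\,A'(X^{(2)})\big).
$$
Then $\theta\le1/4$ and $\rho\le2\delta'$. Theorem 1.1 of [6] states that
$$
\mathbb E\big(\hat p-\mu(A(X))\big)^2\le2\delta'+\frac{4(n-1)}n\delta''+\frac{2\theta}n, \tag{1.1}
$$
where $\delta''$ is the analogue of $\delta'$ for sample sizes $n-1$ and $n-2$. Theorem 1.2 of [6] is the same bound with $\rho$ in place of $\delta''$.

The best earlier bound that we know in terms of $\delta'$ alone is $3\delta'+1/(2n)$, due to Bousquet and Elisseeff [3, Lemma 9]. It refines the bound $6\delta'+1/n$ of Rogers, Devroye and Wagner ([15], [7, Theorem 24.2]). Feldman et al. [8] have recently applied this classical argument to general data-dependent events.

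Our first result shows that the middle term of (1.1) can be dropped.

**Theorem 1.1.** *In the above setting,*
$$
\mathbb E\big(\hat p-\mu(A(X))\big)^2\le2\delta'+\frac\theta n+\min\Big\{\frac\theta n,\ \frac{4(\delta')^{3/4}}{\sqrt n}\Big\}.
$$
*Let $\mathcal E_n(\delta)$ be the supremum of the left side over all $S,\mu,A,A'$ with $\delta'\le\delta$. Then for every $\delta\in[0,1/2]$,*
$$
1-\frac3n\ \le\ \frac{\mathcal E_n(\delta)}{2\delta+1/(4n)}\ \le\ 1+4n^{-1/4}.
$$

We describe nested families of sets by *scores*. Let $s(x;X)$ and $s'(x;X^{(i)})$ be real-valued, jointly measurable, and symmetric in the sample. (Infinite values can be handled by composing with $\arctan$.) Set $A_r=\{x:s(x;\cdot)\le r\}$ and $A'_r=\{x:s'(x;\cdot)\le r\}$, and define
$$
F(r)=\frac1n\sum_{i=1}^n1_{\{X_i\in A'_r(X^{(i)})\}},\qquad G(r)=\mu(A_r(X)).
$$
Write $\|\cdot\|$ for the supremum norm in $r$. With $Y,Y'$ two fresh draws from $\mu$, define
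$$
\delta'=\mathbb P\big(s(Y;X)\ne s'(Y;X^{(n)})\big),\qquad
\rho=\mathbb P\big(s'(Y;X^{(1)})\ne s'(Y;X^{(2)})\big),
$$
$$
\theta=\tfrac12\,\mathbb P\big(s'(Y;X^{(n)})\ne s'(Y';X^{(n)})\big).
$$
When the scores are indicators, these are the parameters defined above.

**Theorem 1.2.** *For any such scores,*
$$
\mathbb E\|F-G\|^2\le2\delta'+\frac{4(n-1)}n\rho+\frac{4\theta}n\le10\delta'+\frac2n .
$$

Thus Theorem 1.2 of [6] survives a supremum over $r$, with only its last term doubled. No continuity of the scores is needed, and $G$ need not be concentrated. The order $\delta'+1/n$ is optimal by Theorem 1.1.

Here $\delta'$ is the expected measure of $\bigcup_r(A_r\,\Delta\,A_r')$. One might hope that it suffices to control the smaller quantity
$$
\delta^*=\mathbb E\sup_r\mu\big(A_r(X)\,\Delta\,A'_r(X^{(n)})\big).
$$
This is false, but only by logarithmic factors.

**Theorem 1.3.** *There are universal constants $C,c>0$ such that, for any scores,*
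$$
\mathbb E\|F-G\|^2\le C(\delta^*+1/n)(\log n)^3 .
$$
*For every large $n$, there is an example on a finite set $S$ with*
$$
\mathbb E\|F-G\|^2\ge c\,(\delta^*+1/n)\frac{\log n}{\log\log n}.
$$

Our last theorem gives exponential tails. Suppose that $s$ is defined for samples of every size, and that $s'=s$. Call $s$ *$k$-local* if, for almost every $(x,X)$ and every $T\subseteq\{1,\dots,n\}$, there is a set $W\subseteq T$ with $|W|\le k$ such that
$$
s(x;X_U)=s(x;X_T)\qquad\text{whenever }W\subseteq U\subseteq T.
$$
Here $X_U=(X_j)_{j\in U}$. One observation is allowed to affect the scores of all the others.

**Theorem 1.4.** *If $s$ is $k$-local, with $k\ge1$, then for all $\varepsilon>0$,*
$$
\mathbb P\big(\|F-G\|>\varepsilon+k/n\big)\le3\exp\Big(-\frac{n\varepsilon^2}{20k}\Big).
$$

Section 2 gives applications, and the proofs are in the Appendix. We have not determined the best constants in Theorem 1.2, the exact power of the logarithm in Theorem 1.3, or whether the minimum in Theorem 1.1 can be omitted.

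## 2. Applications

### 2.1. Testing coincidences

Let $(S,d)$ be a metric space with $d$ jointly measurable, as is the case when $S$ is separable. Let $U_n(r)$ be the union of the closed balls of radius $r$ around the sample points. Let $W_n(r)$ count the indices $i$ with $\min_{j\ne i}d(X_i,X_j)\le r$. The first inequality below is Aldous's conjecture.

**Corollary 2.1.** *Let $D_n=\sup_{r\ge0}|W_n(r)/n-\mu(U_n(r))|$. For every $\mu$ and every $\varepsilon>0$,*
$$
\mathbb ED_n^2\le\frac{12}n,\qquad
\mathbb P(D_n>\varepsilon+1/n)\le3e^{-n\varepsilon^2/20}.
$$

*Proof.* Let the score of $x$ be its distance to the sample, so that $D_n=\|F-G\|$. Deleting $X_i$ changes the score of $Y$ only if $X_i$ is the unique nearest point to $Y$. These $n$ events are disjoint and equally likely, so $\delta'\le1/n$. The score is $1$-local, with $W$ consisting of any nearest point. Apply Theorems 1.2 and 1.4. ∎

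For a fixed radius, Theorem 1.1 lowers the bound $7/n$ of [6] to $5/(2n)$.

#### 2.1.1. Literature review

Maurer [14] gives the mean squared error bound at a fixed radius, crediting the variance argument to Chatterjee. He also proves exponential inequalities that depend on a local packing number, and leaves open whether the estimation error satisfies a universal exponential bound. Corollary 2.1 provides one, simultaneously for all radii.

### 2.2. Classification by nearest neighbors

Consider the $k$-nearest-neighbor classifier on any metric space as above. Break distance ties by independent uniform variables attached to the observations, and use the whole sample if it has fewer than $k$ points. Let $L_n$ be the conditional probability of misclassification and $\hat L_n$ its leave-one-out estimate. The indicator of misclassification is a $k$-local score, with $W$ the set of the $k$ nearest neighbors. Theorem 1.4 therefore gives
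$$
\mathbb P\big(|\hat L_n-L_n|>\varepsilon+k/n\big)\le3e^{-n\varepsilon^2/(20k)}.
$$

#### 2.2.1. Literature review

The exponential bounds of Devroye, Györfi and Lugosi [7, Theorem 24.4] and of Celisse and Mary-Huard [4] are for $\mathbb R^d$. They involve the constant in Stone's lemma, which grows exponentially with $d$. For the different class of stable compression schemes, which includes convex hulls, dimension-free risk bounds are known; see Garatti and Campi [9].

### 2.3. Prediction sets

Suppose that the observations are pairs $(z,y)$, and that the conditional density of $y$ given $z$ is at most $b$. Let $\hat f_X$ be a symmetric regression estimate, and take the residual $y-\hat f_X(z)$ as the score. Typically $\delta'=1$ here. But for each $r$ and $z$, the sets $A_r$ and $A'_r$ differ in an interval of $y$-values of length $|\hat f_X(z)-\hat f_{X^{(n)}}(z)|$. Hence, with $z_0$ a fresh covariate,
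$$
\delta^*\le b\,\mathbb E|\hat f_X(z_0)-\hat f_{X^{(n)}}(z_0)|.
$$
If the right side is $O(1/n)$, Theorem 1.3 shows that the leave-one-out residuals estimate the conditional law of the prediction error at rate $n^{-1/2}(\log n)^{3/2}$ in Kolmogorov distance.

#### 2.3.1. Literature review

Steinberger and Leeb [16] showed that this distance controls the conditional coverage of leave-one-out prediction intervals, and bounded it under stability assumptions. Amann, Leeb and Steinberger [2] develop this approach further.

## A. Appendix

### A.1. Proof of Theorem 1.1

Let $f_i$ and $g$ be the indicators of $A'(X^{(i)})$ and $A(X)$, and let $h=n^{-1}\sum_if_i$. Put $K_i=f_i(X_i)$. Write $\mathbb E_J$ for integration over $(X_j)_{j\in J}$, and $\mathbb E_i$ when $J=\{i\}$. Then $\hat p-\mu(A(X))=Z+B$, where
$$
Z=\frac1n\sum_i(K_i-\mathbb E_iK_i),\qquad B=\int(h-g)\,d\mu .
$$
Set $\kappa=(n-1)\rho/(2n)$. The point of the next two lemmas is that $\kappa$ enters them with opposite signs.

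**Lemma A.1.** *We have $\mathbb E|B|\le\delta'$ and $\mathbb EB^2\le\delta'-\kappa$.*

*Proof.* Since $g$ and the $f_i$ take values in $\{0,1\}$,
$$
\frac1n\sum_i|f_i-g|=|h-g|=h(1-h)+(h-g)^2,\qquad h(1-h)=\frac1{n^2}\sum_{i<j}|f_i-f_j|.
$$
Integrating gives $\mathbb E\int|h-g|\,d\mu=\delta'$ and $\mathbb E\int(h-g)^2d\mu=\delta'-\kappa$. Now apply Jensen's inequality. ∎

Let $K_i=\sum_JK_{i,J}$ be the orthogonal Hoeffding decomposition, indexed by subsets $J$ of $\{1,\dots,n\}$. Then $K_i-\mathbb E_iK_i=\sum_{J\ni i}K_{i,J}$. Hence $Z=\sum_{J\ne\emptyset}Z_J$, where $Z_J=n^{-1}\sum_{i\in J}K_{i,J}$. Define $W=\sum_{J\ne\emptyset}Z_J/|J|$. The first bound below is in the spirit of the variance estimates for cross-validation in [12].

**Lemma A.2.** *We have $\mathbb EZ^2\le\theta/n+\kappa$, $\ \mathbb E(Z-W)^2\le\kappa$, and $\|W\|_{L^4}\le2/\sqrt n$.*

*Proof.* By Cauchy–Schwarz, $\mathbb EZ_J^2\le n^{-2}|J|\sum_{i\in J}\mathbb EK_{i,J}^2$. Therefore
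$$
\sum_J\frac{\mathbb EZ_J^2}{|J|}\le\frac1{n^2}\sum_i\mathbb E(K_i-\mathbb E_iK_i)^2=\frac\theta n
$$
and
$$
\sum_J\Big(1-\frac1{|J|}\Big)\mathbb EZ_J^2
\le\frac1{n^2}\sum_{i\ne j}\sum_{J\ni i,j}\mathbb EK_{i,J}^2
\le\frac1{n^2}\sum_{i\ne j}\mathbb E(K_i-\mathbb E_jK_i)^2=\kappa .
$$
The last equality holds because resampling $X_j$ changes $K_i$ with probability $\rho$, so that each summand is $\rho/2$. The first two claims follow by orthogonality.

For the third, write $W=\int_0^1W_q\,dq$, where $W_q=\sum_J(1-q)^{|J|-1}Z_J$. Let $T$ contain each index independently with probability $q$, independently of $X$, and put
$$
\Sigma=\sum_{i\in T}\mathbb E_{T\setminus\{i\}}(K_i-\mathbb E_iK_i).
$$
The component $K_{i,J}$, $i\in J$, appears in $\Sigma$ exactly when $J\cap T=\{i\}$. Thus $\mathbb E(\Sigma\mid X)=nqW_q$.

Given $T$ and $(X_j)_{j\notin T}$, the summands of $\Sigma$ are independent and centered, and each ranges in an interval of length one. Their second and fourth moments are at most $1/4$, so $\mathbb E\Sigma^4\le\mathbb E|T|^2/4$. If $nq\ge1$, this is at most $(nq)^2$, and so $\|W_q\|_{L^4}\le(nq)^{-1/2}$. If $nq<1$, the same bound holds because $|W_q|\le1$. Integrate over $q$. ∎

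*Proof of Theorem 1.1.* The lemmas give
$$
\mathbb E(Z+B)^2\le2\mathbb EZ^2+2\mathbb EB^2\le2\delta'+2\theta/n.
$$
Since $|B|\le1$, we also have $\|B\|_{L^{4/3}}\le(\delta')^{3/4}$. Using $2(Z-W)B\le(Z-W)^2+B^2$ and Hölder's inequality,
$$
\mathbb E(Z+B)^2\le\mathbb EZ^2+\mathbb E(Z-W)^2+2\mathbb EB^2+2\mathbb E(WB)
\le2\delta'+\frac\theta n+\frac{4(\delta')^{3/4}}{\sqrt n}.
$$
This proves the first assertion. The upper bound on $\mathcal E_n$ follows from $\theta\le1/4$ and the inequality $4n^{-1/2}\delta^{3/4}\le n^{-1/4}(1/n+3\delta)$.

For the lower bound, let each point consist of a uniform sign $\sigma$ and an independent mark. Choose the probability of being marked so that $X$ contains a marked point with probability $2\delta$. On samples with no marked point, let both $A$ and $A'$ be $\{\sigma=1\}$. On samples with a marked point:

- $A'$ is the set of points whose sign equals the product of the $n-1$ sample signs;
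- $A$ is $\emptyset$ if the product of the $n$ sample signs is $1$, and is $S$ otherwise.

The set $A'$ always has measure $1/2$, so $\delta'=\delta$. If no point of $X$ is marked, the conditional mean squared error is $1/(4n)$. Otherwise at least $n-1$ of the $K_i$ equal $1-\mu(A(X))$, and the error is at least $1-1/n$ in absolute value. Hence
$$
\mathcal E_n(\delta)\ge\frac{1-2\delta}{4n}+2\delta\Big(1-\frac1n\Big)^2\ge\Big(1-\frac3n\Big)\Big(2\delta+\frac1{4n}\Big).\qquad∎
$$

### A.2. Proof of Theorem 1.2

We combine Stein's exchangeable pairs, used for concentration by Chatterjee [5], with a pathwise form of Doob's inequality in the manner of Acciaio et al. [1]. No martingale is present. What matters is that the integrand in the pathwise inequality is a Lipschitz function of the path in the supremum norm.

**Lemma A.3.** *Let $z_0,\dots,z_m$ be real numbers with $z_0=z_m=0$, and put $\phi(j)=\max_{l<j}z_l+\min_{l<j}z_l$. Then*
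$$
\max_jz_j^2\le-2\sum_{j=1}^m\phi(j)(z_j-z_{j-1}).
$$

*Proof.* Let $M_j=\max_{l\le j}z_l$. Whenever $M_j>M_{j-1}$, we have $z_j=M_j$. Summation by parts therefore gives
$$
-\sum_jM_{j-1}(z_j-z_{j-1})=\sum_jz_j(M_j-M_{j-1})=\sum_jM_j(M_j-M_{j-1})\ge\tfrac12M_m^2 .
$$
Add the same inequality for $-z$. ∎

*Proof of Theorem 1.2.* By right continuity and monotone convergence, it suffices to treat finitely many thresholds. Replace each score by the index of its cell in the resulting partition of $\mathbb R$. This does not increase $\delta'$, $\rho$ or $\theta$. So we may assume that the scores lie in $\{1,\dots,m\}$. Put
$$
H(r)=\frac1n\sum_i\mu(A'_r(X^{(i)})),\qquad z_j=F(j)-H(j),\qquad s_i=s'(X_i;X^{(i)}).
$$
Then $z_0=z_m=0$. Let $\phi$ be as in Lemma A.3; it is a symmetric function of $X$.

Replace $X_1$ by an independent copy, and mark the resulting quantities with a star. Given $X$, the score $s_1^*$ has distribution function $\mu(A'_r(X^{(1)}))$. By symmetry,
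$$
\mathbb E\sum_j\phi(j)(z_j-z_{j-1})=\mathbb E[\phi(s_1)-\phi(s_1^*)].
$$
Exchanging $X_1$ with its copy shows that this also equals $\mathbb E[\phi^*(s_1^*)-\phi^*(s_1)]$. With $\psi=\phi-\phi^*$, Lemma A.3 now gives
$$
\mathbb E\|F-H\|^2\le\mathbb E[\psi(s_1^*)-\psi(s_1)].
$$
Let $D=z-z^*$, and let $\operatorname{osc}D=\max D-\min D$. All values of $\psi$ lie in $[2\min D,2\max D]$. Therefore
$$
\mathbb E\|F-H\|^2\le2\,\mathbb E\operatorname{osc}D. \tag{A.1}
$$

The oscillation is a seminorm, and the function $j\mapsto1_{\{a\le j\}}-1_{\{b\le j\}}$ has oscillation $1_{\{a\ne b\}}$. The first summand of $H$ does not involve $X_1$. Hence
$$
n\operatorname{osc}D\le1_{\{s_1\ne s_1^*\}}+\sum_{i=2}^n\Big(1_{\{s_i\ne s_i^*\}}+\mu\{x:s'(x;X^{(i)})\ne s'(x;X^{*(i)})\}\Big).
$$
The right side has expectation $2\theta+2(n-1)\rho$. By (A.1),
$$
\mathbb E\|F-H\|^2\le\frac{4\theta}n+\frac{4(n-1)}n\rho .
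$$

Finally, $\|F-G\|$ and $\|F-H\|$ are at most one, so $\|F-G\|^2\le\|F-H\|^2+2\|H-G\|$. Since $\mathbb E\|H-G\|\le\delta'$, the first inequality follows. For the second, use $\rho\le2\delta'$ and $\theta\le1/2$. ∎

### A.3. Proof of the upper bound in Theorem 1.3

We first make the scores uniformly distributed. Attach to every point $x$ an independent uniform variable $\xi\in[0,1]$, and let $\bar\mu$ be the enlarged law. For a sample $T$ of size $n-1$, define
$$
u(x,\xi;T)=\mu\{s'(\cdot;T)<s'(x;T)\}+\xi\,\mu\{s'(\cdot;T)=s'(x;T)\}.
$$
Under $\bar\mu$ this is uniform on $[0,1]$. We suppress $\xi$ when convenient.

**Lemma A.4.** *Let $e(T,T')=\sup_r\mu(A'_r(T)\,\Delta\,A'_r(T'))$. For every $t$,*
$$
\bar\mu\big(\{u(\cdot;T)\le t\}\,\Delta\,\{u(\cdot;T')\le t\}\big)\le2e(T,T').
$$

*Proof.* We may assume $0<t<1$. Write $e=e(T,T')$ and
$$
V_{r,c}(T)=\{s'(\cdot;T)<r\}\cup\{s'(\cdot;T)=r,\ \xi\le c\}.
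$$
Up to a null set, $\{u(\cdot;T)\le t\}=V_{r,c}(T)$ for some $r,c$. Integrating over $\xi$ shows that $\bar\mu(V_{r,c}(T)\,\Delta\,V_{r,c}(T'))\le e$. In particular, $|\bar\mu(V_{r,c}(T'))-t|\le e$. The sets $V_{r,c}(T')$ and $\{u(\cdot;T')\le t\}$ are nested up to null sets, so they also differ by measure at most $e$. ∎

Let $u_i=u(X_i;X^{(i)})$. Let $R$ be the Kolmogorov distance between the empirical distribution of the $u_i$ and the uniform distribution.

**Lemma A.5.** *With $m=\lceil\log_2n\rceil$, we have $\mathbb ER^2\le2n^{-2}+2m^2(1/n+32m\delta^*)$.*

*Proof.* The dyadic intervals of generation $l$ are $((j-1)2^{-l},j2^{-l}]$, $1\le j\le2^l$. For such an interval, put $Z(I)=n^{-1}\sum_i(1_I(u_i)-|I|)$.

Take a fresh point $X_0$, and let $w_j=u(X_j;X_0,X_3,\dots,X_n)$ for $j=1,2$. Both $u_j$ and $w_j$ are uniform given all points other than $X_j$. Moreover, $w_1$ does not involve $X_2$, and $w_2$ does not involve $X_1$. Hence
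$$
\operatorname{Cov}(1_I(u_1),1_I(u_2))=\mathbb E\big[(1_I(u_1)-1_I(w_1))(1_I(u_2)-1_I(w_2))\big]. \tag{A.2}
$$

Let $E_1$ be the event that some dyadic interval $Q\ni w_2$, of generation between $1$ and $m$, contains exactly one of $u_1,w_1$. Define $E_2$ by exchanging the indices. Condition on all points other than $X_1$. This fixes the $m$ intervals $Q$ and the two training samples, whose $e$-distance has mean at most $2\delta^*$. Applying Lemma A.4 at both endpoints of each $Q$ gives $\mathbb P(E_1)\le8m\delta^*$. The same holds for $E_2$.

Fix a generation $l\le m$. The product in (A.2) is positive in just two cases, each of which occurs for at most one $I$ of that generation. We claim that both cases imply $E_1\cup E_2$.

- *$I$ contains $w_1,w_2$ and neither of $u_1,u_2$.* Take $Q=I$.
- *$I$ contains $u_1,u_2$ and neither of $w_1,w_2$.* Let $P_j$ be the smallest dyadic interval containing $I$ and $w_j$. These intervals are nested, say $P_2\subseteq P_1$. If the inclusion is strict, then $Q=P_2$ contains $w_2$ and $u_1$ but not $w_1$. Otherwise, let $Q$ be the half of $P_1$ disjoint from $I$. It contains $w_2$ and $w_1$ but not $u_1$.

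Summing over the intervals of generation $l$, we obtain $\sum_I\mathbb EZ(I)^2\le1/n+32m\delta^*$.

We finish with the Rademacher–Menshov argument. Every interval $(0,j2^{-m}]$ with $j<2^m$ is a disjoint union of at most one dyadic interval from each generation. By monotonicity,
$$
R\le2^{-m}+\sum_{l=1}^m\max_{|I|=2^{-l}}|Z(I)|.
$$
Square and apply Cauchy–Schwarz. ∎

To return to the original scores, let $d_i=\sup_r\mu(A_r(X)\,\Delta\,A'_r(X^{(i)}))$ and $\eta=(n^{-1}\sum_id_i)^{1/2}$. Then $\mathbb E\eta^2=\delta^*$, and at most $n\eta$ indices have $d_i>\eta$. For every other index, the definition of $u$ gives
$$
u_i<G(r)-\eta\ \Longrightarrow\ X_i\in A'_r(X^{(i)})\ \Longrightarrow\ u_i\le G(r)+\eta .
$$
Thus $\|F-G\|\le R+2\eta$, and Lemma A.5 completes the proof. ∎

### A.4. Proof of the lower bound in Theorem 1.3

Let $L$ be the largest integer with $(2L^{2L})^4\le n$, so that $L\sim\log n/(8\log\log n)$. Take a rooted tree of depth $L$ in which every internal vertex has $L^2$ ordered children. Let $V$ be the set of non-root vertices and $m=|V|$. Then $m\le2L^{2L}$, and so $n\ge m^4$.

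Give the root the interval $[0,1)$, and split the interval of each internal vertex equally among its children. Write $I_v=[a_v,b_v)$ for the interval of $v$. Each $r$ lies in at most $L$ of the intervals $I_v$, $v\in V$.

Let $\mu$ be uniform on $S=V\times\mathbb Z_L$. For a sample $T$, let $h_v(T)\in\mathbb Z_L$ be the sum of the second coordinates of its points with first coordinate $v$. Call $v$ *open* if $h_v(T)=0$. Starting from the root, repeatedly move to the first open child, for as long as there is one. Let $\pi(T)\subseteq V$ be the set of vertices visited.

Call $v$ *available* if its parent is the root or lies in $\pi(T)$, and no earlier sibling is open. Availability of $v$ does not depend on $h_v$. A vertex belongs to $\pi(T)$ exactly when it is open and available. For samples of either size, define the score of $x=(v,\xi)$ to be
$$
\begin{cases}a_v&\text{if $v$ is available and }\xi=-h_v(T),\\ b_v&\text{otherwise.}\end{cases}
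$$
The first case says precisely that $v$ lies on the path of the sample $T$ with $x$ added.

Let $N_v$ be the number of points of $X$ with first coordinate $v$, and put $\Gamma=\sum_v|N_v/n-1/m|$. Then $\mathbb E\Gamma\le\sqrt{m/n}\le m^{-3/2}$.

*Stability.* Let $w$ be the first coordinate of $X_n$. The sets $A_r(X)$ and $A'_r(X^{(n)})$ differ in at most two points with first coordinate $w$, and in none unless $w$ is available. For $v\ne w$, they differ in at most one point with first coordinate $v$. Such a difference requires $r\in I_v$ and a change in the availability of $v$. No availability changes unless $w\in\pi(X^{(n)})\cup\pi(X)$. Each point has mass $1/(mL)$, so
$$
\delta^*\le\frac1m\,\mathbb P\big(w\in\pi(X^{(n)})\cup\pi(X)\big)+\frac2{mL}\,\mathbb P(w\text{ is available}).
$$
By independence, $\mathbb P(w\in\pi(X^{(n)}))\le L/m$. By exchangeability,
$$
\frac1L\,\mathbb P(w\text{ is available})=\mathbb P(w\in\pi(X))=\mathbb E\sum_{v\in\pi(X)}\frac{N_v}n\le\frac Lm+\mathbb E\Gamma\le\frac{2L}m .
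$$
Thus $\delta^*\le7L/m^2$, and $\delta^*+1/n\le8L/m^2$.

*Error.* With probability at least $1-2m^{-1/2}$, we have $\Gamma\le1/(2m)$, and then every $N_v$ is positive. Given such first coordinates, the $h_v(X)$ are independent and uniform. So $\pi(X)$ reaches depth $L$ with conditional probability at least $1-Le^{-L}$. For large $n$, both events occur with probability at least $1/2$.

When they do, choose $r$ in the interval of the last vertex of $\pi(X)$, and put $\beta=|\{v:b_v\le r\}|/m$. Every sample point whose first coordinate $v$ lies in $\pi(X)$ has leave-one-out score $a_v\le r<b_v$. Hence
$$
F(r)\ge\beta+\frac Lm-\Gamma,\qquad G(r)\le\beta+L\cdot\frac1{mL}.
$$
It follows that $\|F-G\|\ge L/(2m)$, and therefore
$$
\mathbb E\|F-G\|^2\ge\frac{L^2}{8m^2}\ge\frac L{64}\Big(\delta^*+\frac1n\Big).\qquad∎
$$

### A.5. Proof of Theorem 1.4

We express the leave-one-out error as an average of hold-out errors, extrapolating from a subsample to the full sample. The alternating weights are those of Good and Toulmin [10]. The recursion that controls them is in the spirit of Håstad's switching argument [11].

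Let $q=1/(4k)$, $p=1-q$ and $t=q/p$. Then $(1+t)^k=p^{-k}\le4/3$. For $V\subseteq T\subseteq\{1,\dots,n\}$, define a signed measure of total mass one by
$$
\nu^x_{V,T}=\sum_{V\subseteq U\subseteq T}(1+t)^{|U\setminus V|}(-t)^{|T\setminus U|}\,\epsilon_{s(x;X_U)},
$$
where $\epsilon_y$ is the unit mass at $y$.

**Lemma A.6.** *Almost everywhere, $\nu^x_{V,T}$ has total variation norm at most $2$.*

*Proof.* We use induction on $|T\setminus V|$, the case $T=V$ being clear. Take $W\subseteq T$ from the definition of locality, and write $W\setminus V=\{w_1,\dots,w_l\}$. Classify the sets $U$ by the first $w_j$ that they omit, if any. This gives
$$
\nu^x_{V,T}=(1+t)^l\epsilon_{s(x;X_T)}-t\sum_{j=1}^l(1+t)^{j-1}\,\nu^x_{V\cup\{w_1,\dots,w_{j-1}\},\,T\setminus\{w_j\}} .
$$
With $a=(1+t)^l\le4/3$, the norm is at most $a+2(a-1)\le2$. ∎

*Proof of Theorem 1.4.* Let $H$ be as in Section A.2. For almost every $x$, at most $k$ of the $n$ single deletions change the score of $x$. Thus $\|H-G\|\le k/n$, and it remains to bound $\|F-H\|$. We may assume $\varepsilon\le1$.

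Let $T$ contain each index independently with probability $p$, independently of $X$. Write $\nu^x_T=\nu^x_{\emptyset,T}$. Since $p(1+t)=1$ and $q-pt=0$, averaging $\nu^x_{T\cap J}$ over $T$ gives $\epsilon_{s(x;X_J)}$ for every fixed $J$. Consequently the process
$$
\Lambda(r)=\sum_{i\notin T}\Big(\nu_T^{X_i}(-\infty,r]-\int\nu_T^x(-\infty,r]\,d\mu(x)\Big)
$$
satisfies
$$
\mathbb E(\Lambda\mid X)=nq\,(F-H). \tag{A.3}
$$

Condition on $T$ and $X_T$, and let $N=n-|T|$. By Lemma A.6, the negative part of $\nu_T^x$ has mass at most $1/2$. Adding a suitable common multiple of $\epsilon_0$ to its positive and negative parts, we can write $\nu_T^x=\frac32\alpha^x-\frac12\beta^x$ with probability kernels $\alpha$ and $\beta$.

For each $i\notin T$, independently draw one point from $\alpha^{X_i}$ and one from $\beta^{X_i}$. This produces two i.i.d. samples of size $N$. Let $\Lambda_\alpha$ and $\Lambda_\beta$ be $N$ times their centered empirical distribution functions. Then $\Lambda=\mathbb E(\frac32\Lambda_\alpha-\frac12\Lambda_\beta\mid X,T)$.

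The Dvoretzky–Kiefer–Wolfowitz inequality with Massart's constant [13] says that, for $N\ge1$, the variable $M=\|\Lambda_\alpha\|/\sqrt N$ satisfies $\mathbb P(M>v)\le2e^{-2v^2}$ for all $v>0$. Integration gives $\mathbb Ee^{M^2}\le3$. For $\lambda>0$, the inequality $2\lambda\sqrt NM\le M^2+\lambda^2N$ then yields
$$
\mathbb E\big(e^{2\lambda\|\Lambda_\alpha\|}\,\big|\,T,X_T\big)\le3e^{\lambda^2N}.
$$
The same holds for $\Lambda_\beta$, and both bounds are trivial when $N=0$.

Now $N$ is binomial with parameters $n$ and $q$. By (A.3) and convexity,
$$
\mathbb Ee^{\lambda nq\|F-H\|}
\le\tfrac34\mathbb Ee^{2\lambda\|\Lambda_\alpha\|}+\tfrac14\mathbb Ee^{2\lambda\|\Lambda_\beta\|}
\le3\exp\big(nq(e^{\lambda^2}-1)\big).
$$
Take $\lambda=\varepsilon/2$, so that $e^{\lambda^2}-1\le\frac3{10}\varepsilon^2$. Markov's inequality gives
$$
\mathbb P(\|F-H\|>\varepsilon)\le3e^{-nq\varepsilon^2/5}=3e^{-n\varepsilon^2/(20k)}.\qquad∎
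$$
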